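\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tS}{\widetilde S}
\newcommand{\tA}{\widetilde A}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\genus}{\mathfrak g}
\newcommand{\brho}{\boldsymbol\rho}

\title{Spin Characters and the Parity of Branched Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve asymptotically, for the faithful characters of the double covers of the symmetric and alternating groups, the problem of finding the least exponent $\alpha$ such that $|\chi(x)|\leq\chi(1)^\alpha$. The answer is an explicit function of the cycle type of $x$, and it gives $1-\alpha$ up to a factor $1+o(1)$, uniformly in $x$. We also find the exact maximal character ratio for the double covers of $S_n$, $n\geq7$. As applications, we compute the asymptotic bias of the parity of the theta characteristic of a random covering with odd ramification of hyperbolic type, and we show that every Fuchsian group maps onto $2.A_n$ for all large $n$.
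\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{spin character} of the symmetric group $S_n$ is an irreducible character of Schur's double cover $\tS_n$ that does not factor through $S_n$. Spin characters of the double cover $\tA_n=2.A_n$ of the alternating group are defined in the same way. They describe the projective representations of these groups, and they count branched coverings weighted by the parity of a theta characteristic; see \cite{hoffmanhumphreys} for the general theory.

In most applications of characters to counting one needs estimates of the form
\begin{equation}\label{eq:problem}
|\chi(x)|\leq\gamma\,\chi(1)\qquad\textrm{or}\qquad|\chi(x)|\leq\chi(1)^\alpha ,
\end{equation}
where $\gamma$ and $\alpha$ depend only on the element $x$. The problem of making these constants explicit and as small as possible for the finite almost quasisimple groups is discussed by Tiep \cite{tiep} and by Guralnick, Larsen, and Tiep \cite{glt}. For groups of Lie type, see also \cite{blst,larsentiep}.

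For the ordinary characters of $S_n$ much is known. Fomin and Lulov \cite{fominlulov} obtained the exponent $1/m$, up to a factor polynomial in $n$, when all cycles have length $m$. After work of Roichman \cite{roichman} and of M\"uller and Schlage-Puchta \cite{msp}, Larsen and Shalev \cite[Theorem 1.1]{larsenshalev} proved that, uniformly in $\chi$ and $\sigma\in S_n$,
\begin{equation}\label{eq:ls}
|\chi(\sigma)|\leq\chi(1)^{E(\sigma)+o(1)},\qquad E(\sigma)=\sum_{r\geq1}\frac{e_r}r .
\end{equation}
Here $n^{e_1+\dots+e_r}$ is the number of points in cycles of length at most $r$, or 1 if there are none. For permutations with a number $f$ of fixed points proportional to $n$, Olesker-Taylor, Teyssier, and Th\'evenin \cite{ottt} found the optimal exponent $1-\log(n/f)/\log n$.

These theorems do not apply to spin characters, which are the part of problem \eqref{eq:problem} that is particular to $\tS_n$ and $\tA_n$. Their asymptotics on permutations of bounded support were studied by Ivanov \cite{ivanov} and by Matsumoto and \'Sniady \cite{matsumotosniady}. To our knowledge, the best exponent was not known even for the classes considered by Fomin and Lulov. We will find it, asymptotically, for every class.

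We need Schur's description of the spin characters \cite{schur,stembridge}. A partition is \emph{strict} if its parts are distinct, and \emph{odd} if all its parts are odd. We write $\ell(\lambda)$ for the number of parts of $\lambda$, and $z_\rho$ for the order of the centralizer of a permutation of cycle type $\rho$. Given a strict partition $\lambda$ of $n$, let $\epsilon\in\{0,1\}$ be the parity of $n-\ell(\lambda)$. There are $2^\epsilon$ spin characters $\zeta^\lambda$ labeled by $\lambda$. If $\ts$ is a lift of a permutation $\sigma$ of odd cycle type $\rho$, then
\begin{equation}\label{eq:schur}
\zeta^\lambda(\ts)=\pm2^{(\ell(\rho)-\ell(\lambda)-\epsilon)/2}X^\lambda_\rho,\qquad
\zeta^\lambda(1)=2^{(n-\ell(\lambda)-\epsilon)/2}g^\lambda,
\end{equation}
where
\begin{itemize}
\item the sign depends on $\ts$ but not on $\lambda$,
\item the integers $X^\lambda_\rho$ are the coefficients in the expansion $p_\rho=\sum_\lambda X^\lambda_\rho P_\lambda$ of a power sum into Schur $P$-functions, and
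\item $g^\lambda=X^\lambda_{(1^n)}$ is the number of standard tableaux of shifted shape $\lambda$, namely
\begin{equation}\label{eq:product}
g^\lambda=\frac{n!}{\prod_i\lambda_i!}\prod_{i<l}\frac{\lambda_i-\lambda_l}{\lambda_i+\lambda_l}.
\end{equation}
\end{itemize}
If $\sigma$ has even order, then $\zeta^\lambda(\ts)=0$, except that $|\zeta^\lambda(\ts)|=\sqrt{z_\lambda/2}$ when $\epsilon=1$ and $\sigma$ has cycle type $\lambda$. So the problem concerns only permutations of odd order.

We begin with the constant $\gamma$, which is determined in Section \ref{sec:ratio}.

\begin{proposition}\label{prop:ratio}
Let $n\geq7$, and let $\sigma\in S_n$ have odd cycle type $\rho$. Then $|X^\lambda_\rho|\leq g^\lambda$ for all strict partitions $\lambda$ of $n$. Consequently,
\[\max_\lambda\frac{|\zeta^\lambda(\ts)|}{\zeta^\lambda(1)}=2^{-(n-\ell(\rho))/2},\]
and the maximum is attained at the basic spin character $\zeta^{(n)}$.
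\end{proposition}

This fails for $n=6$, since $|X^{(3,2,1)}_{(3,3)}|=4$ and $g^{(3,2,1)}=2$.

\begin{definition}[Spin exponent]\label{def:exponent}
For $\sigma\in S_n$ of odd order, its \emph{spin exponent} $\alpha(\sigma)$ is the least real number such that $|\zeta(\ts)|\leq\zeta(1)^{\alpha(\sigma)}$ for all spin characters $\zeta$ of $\tS_n$.
\end{definition}

\begin{definition}[Gap of a permutation]\label{def:gap}
Let $\sigma\in S_n$ have cycle type $\rho$ and $f$ fixed points. Record for each of the $n$ points the length of its cycle, and sort these numbers as $r_1\leq\dots\leq r_n$. For integers $0\leq k\leq n$, let
\[d(k)=\sum_{i\leq k}\Big(1-\frac1{r_i}\Big),\qquad
\psi(k)=\log\binom{n}{\min(k,f)}-\log\binom{f}{\min(k,f)},\]
and write $d=d(n)=n-\ell(\rho)$. The \emph{gap} of $\sigma$ is
\[\delta(\sigma)=\min_{0\leq k\leq n}\frac{d\log2+d(k)\log n+2\psi(k)}{n\log2+k\log n}.\]
\end{definition}

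The following is our main result. Its proof occupies Sections \ref{sec:few} and \ref{sec:many}.

\begin{proposition}\label{prop:main}
As $n\to\infty$, uniformly over all $\sigma\neq1$ of odd order in $S_n$,
\[1-\alpha(\sigma)=(1+o(1))\,\delta(\sigma).\]
\end{proposition}

For example, if all cycles have the same odd length $m$, then $\alpha(\sigma)=1/m+o(1)$. If $\sigma$ has one long cycle and $f\sim yn/\log_2n$ fixed points, then $\alpha(\sigma)\to y/(1+y)$, whereas $E(\sigma)\to1$ for every $y>0$. If $\sigma$ is a 3-cycle, then
\[1-\alpha(\sigma)\sim\frac{c}{n\log n},\qquad c=\min_{0<\kappa<1}\frac{2\log2-6\log(1-\kappa)}\kappa\approx11.05.\]

\begin{remark}\label{rmk:alternating}
Proposition \ref{prop:main} also holds with $\tA_n$ in place of $\tS_n$. Indeed, the restriction of $\zeta^\lambda$ is either irreducible or the sum of two irreducible characters that agree outside the cycle type $\lambda$ \cite{stembridge}. So the character ratios are unchanged, and the degrees are at most halved, unless the cycle type $\rho$ is strict. In that case $\delta(\sigma)\to1$, and the exponent tends to 0 because all character values are bounded by $\sqrt{2z_\rho}=e^{o(n)}$.
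\end{remark}

In particular, the two bounds quoted above extend to all irreducible characters of $\tS_n$, and for spin characters the second one improves by a factor of 2.

\begin{corollary}\label{coro:transfer}
Uniformly over $\sigma\neq1$ of odd order, $\alpha(\sigma)\leq E(\sigma)+o(1)$. If $f/n$ stays bounded away from 0, then $1-\alpha(\sigma)\geq(2-o(1))\log(n/f)/\log n$.
\end{corollary}

One step of the proof, carried out in Section \ref{sec:colorings}, is an estimate of Fomin--Lulov type that holds after the powers of 2 have been removed from \eqref{eq:schur}.

\begin{proposition}\label{prop:reduced}
Fix integers $m\geq1$ and $b\geq0$. As $n\to\infty$,
\[|X^\lambda_\rho|\leq(g^\lambda)^{1/m+o(1)},\]
uniformly over strict $\lambda$ and over odd $\rho$ with at most $b$ parts smaller than $m$.
\end{proposition}

This is the form needed in geometry. Let $\pi:Y\to\mathbb P^1$ be a covering of degree $n$ with odd profiles $\rho^1,\dots,\rho^t$ over $t$ given points, and no other ramification. If $e_y$ denotes the ramification index at $y$, then
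\[\theta=\pi^*\mathcal O(-1)\otimes\mathcal O\Big(\sum_y\tfrac{e_y-1}2\,y\Big)\]
is a theta characteristic. The \emph{parity} of $\pi$ is $(-1)^{h^0(Y,\theta)}$. It is constant on components of Hurwitz spaces, and it was studied by Serre \cite{serre} and Fried \cite{fried}. Exact formulas for signed counts were found by Eskin, Okounkov, and Pandharipande \cite{eop} and by Gunningham \cite{gunningham}. In Section \ref{sec:coverings} we obtain the asymptotics in large degree.

\begin{proposition}\label{prop:parity}
Fix integers $b\geq0$ and $m_1,\dots,m_t\geq2$ with $\sum_i(1-1/m_i)>2$. Let $\rho^1,\dots,\rho^t$ be odd partitions of $n$ such that $\rho^i$ has at most $b$ parts smaller than $m_i$. For large $n$ there are connected coverings with these profiles. If $\genus$ is their genus, and each is weighted by the reciprocal of its number of automorphisms, then their mean parity is
\[(1+o(1))\,2^{-\genus-1}\]
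as $n\to\infty$, uniformly in the profiles.
\end{proposition}

For comparison, the mean parity of all the theta characteristics of a fixed curve is $2^{-\genus}$.

Our last result concerns Higman's conjecture that every Fuchsian group maps onto all large alternating groups, which was proved by Everitt \cite{everitt} and by Liebeck and Shalev \cite{liebeckshalev}. Pellegrini and Tamburini \cite{pt} extended it to the double covers in the case of the $(2,3,7)$ triangle group.

\begin{corollary}\label{coro:higman}
Every finitely generated non-elementary discrete subgroup of $\mathrm{PSL}_2(\mathbb R)$ maps onto $\tA_n$ for all sufficiently large $n$.
\end{corollary}

Spin characters are needed here only for cocompact groups of genus 0 whose periods are all odd. The other cases follow quickly from \cite{liebeckshalev}.

\section{The maximal character ratio}
\label{sec:ratio}

We first list the facts about symmetric functions that will be used; see \cite[Section III.8]{macdonald} and \cite{stembridge}. On $\mathbb Q[p_1,p_3,\dots]$ take the scalar product for which the $p_\rho$ are orthogonal and $\langle p_\rho,p_\rho\rangle=2^{-\ell(\rho)}z_\rho$. The bases $P_\lambda$ and $Q_\lambda=2^{\ell(\lambda)}P_\lambda$ are dual. Hence $X^\lambda_\rho=\langle Q_\lambda,p_\rho\rangle$, and
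\begin{equation}\label{eq:orthogonality}
\sum_\lambda2^{-\ell(\lambda)}(X^\lambda_\rho)^2=2^{-\ell(\rho)}z_\rho .
\end{equation}
Let $q_m=\sum_{|\rho|=m}2^{\ell(\rho)}p_\rho/z_\rho$, with $\rho$ odd. After appending a zero part if $\ell(\lambda)$ is odd,
\begin{equation}\label{eq:pfaffian}
Q_\lambda=\operatorname{Pf}\big(Q_{(\lambda_i,\lambda_l)}\big)_{i<l},\qquad
Q_{(u,v)}=q_uq_v+2\sum_{i=1}^v(-1)^iq_{u+i}q_{v-i}.
\end{equation}
Let $\beta=(\beta_1,\dots,\beta_\ell)$ be non-negative integers with sum $n$. A \emph{coloring of type $\beta$} of a permutation of cycle type $\rho$ assigns one of the colors $1,\dots,\ell$ to each cycle, in such a way that the cycles of color $i$ cover $\beta_i$ points. Then
\begin{equation}\label{eq:colorings}
\langle q_{\beta_1}\cdots q_{\beta_\ell},p_\rho\rangle=\#\{\textrm{colorings of type $\beta$}\}.
\end{equation}
The coefficients in $P_\mu P_\nu=\sum_\lambda c^\lambda_{\mu\nu}P_\lambda$ are non-negative integers. By the Pieri rule, $c^\lambda_{\mu(m)}\leq2^{\ell(\lambda)}$, and this coefficient vanishes unless $\lambda_1\geq m$. Also, $p_1^kP_\mu=\sum_\lambda g^{\lambda/\mu}P_\lambda$, where $g^{\lambda/\mu}$ counts standard tableaux of skew shifted shape. Finally, by the Morris rule, the coefficients of $p_rP_\mu$ in the basis $P_\lambda$ have absolute value at most 2.

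\begin{proof}[Proof of Proposition \ref{prop:ratio}]
Call an odd partition $\rho$ \emph{good} if $|X^\lambda_\rho|\leq g^\lambda$ for all $\lambda$. Since
\[X^\lambda_{\rho\cup\tau}=\sum_{\mu,\nu}c^\lambda_{\mu\nu}X^\mu_\rho X^\nu_\tau,\qquad
g^\lambda=\sum_{\mu,\nu}c^\lambda_{\mu\nu}g^\mu g^\nu\qquad(|\mu|=|\rho|,\ |\nu|=|\tau|),\]
a union of good partitions is good. Every odd partition other than $(3)$ and $(3,3)$ is a union of partitions from the list
\[(1),\ (r),\ (3,1),\ (3,r),\ (3,3,1),\ (3,3,r),\ (3^3),\ (3^4),\ (3^5),\qquad\textrm{$r\geq5$ odd}.\]
So it is enough to check these, and $(1)$ is trivially good.

By \eqref{eq:pfaffian} and \eqref{eq:colorings}, $X^{(n)}_\rho=1$ and $X^{(n-1,1)}_\rho=f-2$, where $f$ is the number of parts equal to 1. These two shapes therefore satisfy the inequality for all $n\geq4$, which settles $(3,1)$. All the other shapes contain $(3,2)$. Let $G(n)$ be the least value of $g^\lambda$ among those of size $n$. As $g^\lambda$ is monotone under inclusion, $G$ is non-decreasing, and \eqref{eq:product} gives
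\[G(5)=2,\qquad G(7)=5,\qquad G(8)=12,\qquad G(11)=35,\qquad G(12)=44.\]

By \eqref{eq:orthogonality} and Cauchy--Schwarz, $\sum_\mu|X^\mu_{(3)}|\leq3$ and $\sum_\mu|X^\mu_{(3,3)}|\leq9$. The Morris rule then bounds $|X^\lambda_\rho|$ by 2, 6, and 18 for $\rho=(r)$, $(3,r)$, and $(3,3,r)$, respectively. For $\rho=(3,3,1)$, $(3^3)$, and $(3^4)$ we have $\ell(\lambda)\leq\ell(\rho)$, so \eqref{eq:orthogonality} bounds $|X^\lambda_\rho|$ by $\lfloor\sqrt{z_\rho}\rfloor=4$, 12, and 44. In all six cases the bound is at most $G(|\rho|)$.

For $\rho=(3^5)$, equation \eqref{eq:orthogonality} gives the bounds 60, 85, 120, and 170 when $\lambda$ has 2, 3, 4, and 5 rows. We have $g^{(13,2)}=77$. Each of the remaining shapes contains a strict partition $\mu$ of 12 with $\mu_1\leq9$, and these all have $g^\mu\geq110$. If $\lambda$ has at least four rows, it contains $(5,4,2,1)$ or $(6,3,2,1)$, which have 176 and 220 tableaux. So $(3^5)$ is good too. The formula for the maximum now follows from \eqref{eq:schur}.
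\end{proof}

\section{A bound in terms of colorings}
\label{sec:colorings}

In this section we prove Proposition \ref{prop:reduced}. As in \cite{larsenshalev}, we compare the character and its degree with a simpler substitute for the degree.

\begin{definition}[Entropy of a partition]\label{def:entropy}
For a partition $\lambda$ of $n$ and for $u\geq0$, let
\[w_i=\log\frac n{\lambda_i},\qquad k_\lambda(u)=\sum_{i:\,w_i>u}\lambda_i .\]
The \emph{entropy} of $\lambda$ is $W=\sum_i\lambda_iw_i=\int_0^\infty k_\lambda(u)\,du$.
\end{definition}

In the next two lemmas $\lambda\neq(n)$ is strict, $\ell=\ell(\lambda)$, $j=n-\lambda_1$, and $N=\binom\ell2$. Strictness gives $N\leq j$, so $\ell=O(\sqrt j)$. It also shows that the rows $i>\ell/2$ contain at least $\ell^2/8$ boxes. Since $w_i\geq\log i$, we get
\begin{equation}\label{eq:manyrows}
k_\lambda(u)\geq\ell^2/8\qquad\textrm{for $0\leq u\leq\log(\ell/2)$}.
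\end{equation}

\begin{lemma}\label{lem:degree}
We have
\[0\leq W-\log g^\lambda\leq N\log\frac{3ej}N+O\big(\sqrt j\log2j\big).\]
As $n\to\infty$, both terms on the right are $o(W)$, uniformly in $\lambda$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:degree}]
The multinomial coefficient in \eqref{eq:product} is at most $e^W$. The sequence $m!\,(e/m)^m$ is increasing and at most $e\sqrt m$, so this coefficient is at least $e^W(e\sqrt j)^{1-\ell}$. For the other factor, we use $\lambda_i-\lambda_l\geq l-i$:
\[1\leq\prod_{i<l}\frac{\lambda_i+\lambda_l}{\lambda_i-\lambda_l}\leq\prod_{l\geq2}\binom{2\lambda_l+l-1}{l-1}\leq\binom{2j+N}N\leq\Big(\frac{3ej}N\Big)^N.\]

For the last assertion, note that
\begin{equation}\label{eq:Wlower}
W\geq j\log\max(2,n/j),
\end{equation}
and pass to subsequences. If $j$ is bounded, so are both terms, while $W\to\infty$. If $j\to\infty$ and $N=o(j)$, both terms are $o(j)$. If $j\to\infty$ and $N/j$ is bounded away from 0, both terms are $O(j)$, and $W/j\to\infty$ by \eqref{eq:manyrows}.
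\end{proof}

\begin{lemma}\label{lem:coloring}
Let $\sigma$ have odd cycle type $\rho$. Then
\[\log|X^\lambda_\rho|\leq W-\int_0^\infty d(k_\lambda(u))\,du+O\big(\sqrt j\log2j\big).\]
If $\rho$ has at most $b$ parts smaller than $m$, then also
\[\log|X^\lambda_\rho|\leq W/m+b\log\ell+O\big(\sqrt j\log2j\big).\]
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:coloring}]
Expanding \eqref{eq:pfaffian}, we write $Q_\lambda$ as a linear combination of products $q_{\beta_1}\cdots q_{\beta_\ell}$. The absolute values of the coefficients add up to at most
\[\ell!\prod_{i\geq2}(1+2\lambda_i)=e^{O(\sqrt j\log2j)}.\]
Each $\beta$ that occurs is obtained from $\lambda$ by moving boxes to rows of smaller index, so
\begin{equation}\label{eq:dominance}
\sum_{i:\,w_i>u}\beta_i\leq k_\lambda(u)\qquad\textrm{for all $u\geq0$}.
\end{equation}
By \eqref{eq:colorings}, it remains to bound the number of colorings of such a type.

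Color the cycles independently at random, using color $i$ with probability $\lambda_i/n$. A given coloring $c\mapsto i(c)$ appears with probability $\exp(-\sum_cw_{i(c)})$. A set of at most $k$ points contains at most $\sum_{i\leq k}1/r_i=k-d(k)$ cycles. So for a coloring of type $\beta$, inequality \eqref{eq:dominance} gives
\[\sum_cw_{i(c)}=\int_0^\infty\#\{c:w_{i(c)}>u\}\,du\leq W-\int_0^\infty d(k_\lambda(u))\,du .\]
The probabilities add up to at most 1, and the first bound follows.

For the second, there are at most $\ell^b$ ways to color the cycles shorter than $m$. We apply the same argument to the other cycles, for which $\sum_cw_{i(c)}\leq\frac1m\sum_i\beta_iw_i\leq W/m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduced}]
For $\lambda=(n)$ both sides equal 1. For the other shapes, combine Lemma \ref{lem:degree} with the second bound of Lemma \ref{lem:coloring}.
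\end{proof}

\section{Few fixed points}
\label{sec:few}

We now begin the proof of Proposition \ref{prop:main}. Let $\sigma\neq1$ have odd cycle type $\rho$, and let $s=n-f$ be the size of its support. Then $\frac23s\leq d\leq s$ and $d(k)\geq\frac23(k-f)$. Write $\delta=\delta(\sigma)$, and let
\[R^\lambda_\rho=X^\lambda_\rho/g^\lambda,\qquad A_\lambda=d\log2-2\log|R^\lambda_\rho|,\qquad B_\lambda=n\log2+2\log g^\lambda .\]
By Proposition \ref{prop:ratio}, $d\log2\leq A_\lambda\leq\infty$. Since $\ell(\lambda)\leq\sqrt{2n}$, formula \eqref{eq:schur} gives
\begin{equation}\label{eq:reduction}
1-\alpha(\sigma)=(1+o(1))\min_\lambda A_\lambda/B_\lambda .
\end{equation}
It is enough to argue along sequences of permutations and shapes with $n\to\infty$, and we may pass to subsequences freely.

In this section we assume that $f=o(n)$. Then $d\geq n/2$ for large $n$, and $\psi(k)\leq\log\binom nf=o(n)$. Hence
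\[\delta\sim\delta_0=\min_k\frac{a_k}{b_k},\qquad a_k=d\log2+d(k)\log n,\qquad b_k=n\log2+k\log n.\]
Let $\phi(k)=k\log(en/k)$, with $\phi(0)=0$. This function is increasing on $[0,n]$, and $k\leq\phi(k)\leq n$. Uniformly in $k$,
\begin{equation}\label{eq:phi}
\phi(k)=o(a_k),\qquad\textrm{and so}\qquad\phi(k)=o(b_k).
\end{equation}
Indeed, $\phi(k)=o(n)$ if $k\leq f+n/\sqrt{\log n}$, and otherwise $a_k\geq\frac23n\sqrt{\log n}$.

\begin{lemma}\label{lem:fewupper}
If $f=o(n)$, then $A_\lambda\geq(1-o(1))\delta B_\lambda$, uniformly in $\lambda$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:fewupper}]
For $\lambda=(n)$ we have $A_\lambda/B_\lambda=a_0/b_0\geq\delta_0$. For the other shapes, let $I=\int_0^\infty d(k_\lambda(u))\,du$. By Lemmas \ref{lem:degree} and \ref{lem:coloring},
\[A_\lambda\geq d\log2+2I-2N\log(3en/N)-o(n).\]
If $N=o(n)$, the third term is $o(n)$. If $N/n$ is bounded away from 0, that term is $O(n)$, and \eqref{eq:manyrows} gives $I\geq\frac23(\ell^2/8-f)\log(\ell/2)$, so that $I/n\to\infty$. In both cases,
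\[A_\lambda\geq(1-o(1))(d\log2+2I).\]
Let $U=\frac12\log n$. Averaging the inequality $a_k\geq\delta_0b_k$ at $k=k_\lambda(u)$ over $0\leq u\leq U$, we obtain
\[d\log2+2I\geq\delta_0B',\qquad B'=n\log2+2\int_0^Uk_\lambda(u)\,du .\]

It remains to compare $B'$ with $B_\lambda$. The rows counted by $k_\lambda(u)$ have distinct lengths smaller than $ne^{-u}$, so $k_\lambda(u)\leq n^2e^{-2u}$. With $k_0=k_\lambda(U)$, this gives
\[2\int_U^\infty k_\lambda(u)\,du\leq2\int_0^\infty\min(k_0,ne^{-2v})\,dv=\phi(k_0).\]
Since $k_\lambda$ is non-increasing, $b_{k_0}\leq B'$. So \eqref{eq:phi} shows that $B_\lambda\leq n\log2+2W\leq(1+o(1))B'$.
\end{proof}

\begin{lemma}\label{lem:fewlower}
If $f=o(n)$, there is a shape $\lambda$ with $A_\lambda\leq(1+o(1))\delta B_\lambda$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:fewlower}]
The ratio $a_k/b_k$ is monotone on each interval on which $d(k)$ is affine. So its minimum is attained at $k=|\tau|$ for a partition $\tau$, possibly empty, formed by the smallest parts of $\rho$. Then $\ell(\tau)=k-d(k)$, and
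\[\langle q_{n-k}p_\tau,p_\rho\rangle=2^{-\ell(\tau)}z_\rho/z_{\rho\setminus\tau}\geq2^{-\ell(\tau)}z_\tau .\]
On the left, expand $p_\tau=\sum_\mu X^\mu_\tau P_\mu$ and apply the Pieri rule. There are $e^{O(\sqrt n)}$ terms, and \eqref{eq:orthogonality} gives $|X^\mu_\tau|\leq e^{O(\sqrt n)}(2^{-\ell(\tau)}z_\tau)^{1/2}$. Hence some $\lambda$ with $\lambda_1\geq n-k$ satisfies
\[|X^\lambda_\rho|^2\geq e^{-O(\sqrt n)}\,2^{-\ell(\tau)}z_\tau .\]
The parts of $\tau$ have at most $2^k$ distinct orderings, so $z_\tau\geq2^{-k}\ell(\tau)!$. Moreover $\log\ell(\tau)!\geq\ell(\tau)\log n-\phi(k)$. Therefore
\[B_\lambda-A_\lambda=(n-d)\log2+2\log|X^\lambda_\rho|\geq b_k-a_k-O(\phi(k)+\sqrt n).\]
Also $B_\lambda-A_\lambda\geq0$, because $X^\lambda_\rho$ is a non-zero integer.

Let $\mu$ be $\lambda$ without its first row, so that $|\mu|\leq k$. We have $g^\lambda\leq\binom n{|\mu|}g^\mu$ by \eqref{eq:product}, and $(g^\mu)^2\leq|\mu|!$ by \eqref{eq:orthogonality}. Hence $B_\lambda\leq b_k+2\phi(k)$. By \eqref{eq:phi}, both error terms are bounded by some $\xi=o(a_k)$, and
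\[\frac{A_\lambda}{B_\lambda}\leq1-\frac{b_k-a_k-\xi}{b_k+\xi}\leq\frac{a_k+2\xi}{b_k}=(1+o(1))\delta_0 .\qedhere\]
\end{proof}

\section{Many fixed points}
\label{sec:many}

We keep the notation of Section \ref{sec:few}, and we now assume that $f\geq xn$ for a fixed $x>0$. For the upper bound on the characters we separate the fixed points with the branching rule, and we estimate skew tableaux with Naruse's formula. This strategy is due to Olesker-Taylor, Teyssier, and Th\'evenin \cite{ottt} in the case of ordinary characters.

We need two known formulas. Write $(n)_k=n(n-1)\cdots(n-k+1)$.

\begin{theorem}[Ivanov \cite{ivanov}]\label{thm:ivanov}
For each strict $\mu$ there is $P^*_\mu\in\mathbb Q[p_1,p_3,\dots]$, equal to $P_\mu$ plus terms of lower degree, such that $g^{\lambda/\mu}/g^\lambda=P^*_\mu(\lambda_1,\lambda_2,\dots)/(n)_{|\mu|}$ for all strict $\lambda$ of size $n\geq|\mu|$.
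\end{theorem}

An \emph{excited diagram} of $\nu$ in $\kappa$ is a subset of the shifted diagram of $\kappa$ obtained from that of $\nu$ by a sequence of moves $(i,l)\mapsto(i+1,l+1)$. A move is allowed when none of $(i,l+1)$, $(i+1,l)$, $(i+1,l+1)$ is occupied.

\begin{theorem}[Naruse; see \cite{konvalinka} for a proof]\label{thm:naruse}
For strict $\nu\subseteq\kappa$ of sizes $j$ and $k$,
\[\frac{g^{\kappa/\nu}}{g^\kappa}=\frac1{(k)_j}\sum_D\prod_{\square\in D}h_\square ,\]
where $D$ runs over the excited diagrams, and the $h_\square$ are the shifted hook lengths of $\kappa$ in the type B arrangement.
\end{theorem}

All we need about the hook lengths is that $h_\square\leq2\kappa_i$ for a box in row $i$.

\begin{lemma}\label{lem:skew}
For strict $\nu\subseteq\kappa$ of sizes $j\geq1$ and $k$,
\[\frac{g^{\kappa/\nu}}{g^\kappa}\leq\Big(2e^2\big(\sqrt{2/j}+\kappa_1/k\big)\Big)^j.\]
\end{lemma}
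\begin{proof}[Proof of Lemma \ref{lem:skew}]
An excited diagram is determined by the rows in which the boxes of $\nu$ end up. These weakly increase along each row of $\nu$, since a box cannot move while it is in the same row as its right neighbor. So the sum in Theorem \ref{thm:naruse} is at most $2^j\prod_ih_{\nu_i}(\kappa_1,\kappa_2,\dots)$, where $h_v$ is the complete symmetric function.

Since $\sum_i\kappa_i^r\leq k\kappa_1^{r-1}$, the series $\sum_vh_v(\kappa)z^v$ is bounded coefficientwise by $(1-\kappa_1z)^{-k/\kappa_1}$. Thus
\[h_v(\kappa)\leq(k+v\kappa_1)^v/v!\leq e^v(k/v+\kappa_1)^v.\]
Using $(k)_j\geq(k/e)^j$ and the inequality of arithmetic and geometric means, we get
\[\frac{g^{\kappa/\nu}}{g^\kappa}\leq(2e^2)^j\prod_i\Big(\frac1{\nu_i}+\frac{\kappa_1}k\Big)^{\nu_i}\leq(2e^2)^j\Big(\frac{\ell(\nu)}j+\frac{\kappa_1}k\Big)^j.\]
Finally, $\ell(\nu)\leq\sqrt{2j}$.
\end{proof}

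For $0\leq k\leq f$ we have $d(k)=0$ and
\begin{equation}\label{eq:psi}
e^{-\psi(k)}=\frac{(f)_k}{(n)_k}=\binom{n-k}s\Big/\binom ns\geq2^{-n}.
\end{equation}
With $\Delta=\delta\log n$, Definition \ref{def:gap} gives
\begin{equation}\label{eq:support}
d\log2+2\psi(k)\geq\Delta k\qquad(0\leq k\leq f).
\end{equation}

\begin{lemma}\label{lem:gap}
There is $K=K(x)$ such that, for large $n$, $\Delta\leq Ks/n$ and the minimum defining $\delta$ is attained at some $k$ with $n/K\leq k\leq f$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:gap}]
At $k=f$ the fraction in Definition \ref{def:gap} is $O(1/\log n)$. Each further step adds at least $\frac23\log n$ to the numerator and exactly $\log n$ to the denominator, so the minimum is attained at some $k\leq f$.

For $k_1=\lfloor f/2\rfloor$, formula \eqref{eq:psi} gives $\psi(k_1)\leq s\log2$, whence $\Delta\leq(3s\log2)/k_1$. The numerator is always at least $\frac23s\log2$, so at the minimum $n\log2+k\log n\geq\frac29k_1\log n$.
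\end{proof}

\begin{lemma}\label{lem:manylower}
If $f\geq xn$, there is a shape $\lambda$ with $A_\lambda\leq(1+o(1))\delta B_\lambda$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:manylower}]
Take $k$ as in Lemma \ref{lem:gap}. We have
\[q_{n-k}q_1^k=\sum_\lambda c_\lambda Q_\lambda,\qquad0\leq c_\lambda=2^{k+1-\ell(\lambda)}g^{\lambda/(n-k)}\leq2^ng^\lambda .\]
Pair this with $p_1^n$ and with $p_\rho$, using \eqref{eq:colorings}. We find that the numbers $\pi_\lambda=c_\lambda g^\lambda/(n)_k$ add up to 1, and that
\[\sum_\lambda\pi_\lambda R^\lambda_\rho=e^{-\psi(k)}\geq2^{-n}.\]
There are at most $2^n$ shapes, and $\pi_\lambda\leq2^n(g^\lambda)^2/k!$. So the shapes with $(g^\lambda)^2\leq16^{-n}k!$ have total mass at most $4^{-n}$. Since $|R^\lambda_\rho|\leq1$, some other shape satisfies $R^\lambda_\rho\geq(1-2^{-n})e^{-\psi(k)}$. For this shape,
\[A_\lambda\leq d\log2+2\psi(k)+o(1),\qquad B_\lambda\geq k\log n-O(n).\]
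The lemma follows because $k\geq n/K$.
\end{proof}

\begin{lemma}\label{lem:manyupper}
If $f\geq xn$, then $A_\lambda\geq(1-o(1))\delta B_\lambda$, uniformly in $\lambda$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:manyupper}]
Fix $0<\varepsilon<1$, and let $\eta=\frac12\varepsilon e^{-1-K/2}$. Fix an integer $L$, large in terms of $\varepsilon$ and $K$. Implied constants may depend on $\varepsilon$, $K$, and $L$.

Fewer than $2L$ parts of $\lambda$ exceed $n/(2L)$. So if we divide $(n/(2L),n/L]$ into $2L$ equal intervals, one of them contains no part. Let $\lambda^+$ consist of the $a<2L$ parts above this interval, let $\lambda^-$ consist of those below it, and let $k=|\lambda^-|$. Then $\lambda^-_1\leq n/L$, and by \eqref{eq:product},
\begin{equation}\label{eq:split}
g^\lambda=\frac1\Pi\binom nkg^{\lambda^+}g^{\lambda^-},\qquad
0\leq\log\Pi\leq\sum_{i\leq a<l}\frac{2\lambda_l}{\lambda_i-\lambda_l}\leq16L^3 .
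\end{equation}
Since $g^{\lambda^+}\leq(2L)^n$ and $(g^{\lambda^-})^2\leq k!$, we get $B_\lambda\leq k\log n+O(n)$. By Lemma \ref{lem:gap}, $\delta B_\lambda\leq\Delta k+o(s)$. As $A_\lambda\geq\frac23s\log2$ and $\varepsilon$ is arbitrary, it suffices to prove that
\begin{equation}\label{eq:claim}
A_\lambda\geq(1-\varepsilon)\Delta k-o(s).
\end{equation}
If $k\leq n/\sqrt L$, then $\Delta k\leq Ks/\sqrt L\leq A_\lambda$, and we are done. So assume that $k>n/\sqrt L$.

Write $\rho=\tau\cup(1^f)$, where all parts of $\tau$ are at least 3. Then
\begin{equation}\label{eq:branching}
R^\lambda_\rho=\sum_{|\mu|=s}\frac{g^{\lambda/\mu}}{g^\lambda}X^\mu_\tau .
\end{equation}
Passing to a subsequence, we may assume that either $\tau$ is fixed or $s\to\infty$.

Suppose first that $\tau$ is fixed. By Theorem \ref{thm:ivanov}, $R^\lambda_\rho=p_\tau(\lambda/n)+O(1/n)$. For $r\geq3$,
\[p_r(\lambda/n)\leq\Big(1-\frac kn\Big)^r+L^{1-r}\leq\Big(1-\frac kn+L^{-2/3}\Big)^r\leq\Big(1-\frac{(1-\varepsilon)k}n\Big)^r,\]
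provided that $L^{-1/6}\leq\varepsilon$. The last base is at least $\varepsilon$. So \eqref{eq:psi} gives $|R^\lambda_\rho|\leq(1+o(1))e^{-\psi(k')}$ with $k'=\lfloor(1-\varepsilon)k\rfloor\leq f$, and \eqref{eq:claim} follows from \eqref{eq:support}.

Suppose now that $s\to\infty$. Choose a standard shifted tableau of shape $\lambda$ uniformly at random. Let $\mu$ be the shape occupied by $1,\dots,s$, and let $\nu$ be $\mu$ without its first $a$ rows. By \eqref{eq:branching}, $R^\lambda_\rho$ is the expectation of $R^\mu_\tau$. By Proposition \ref{prop:reduced} with $m=3$, for large $s$ we have
\[|R^\mu_\tau|\leq(g^\mu)^{-1/2}\leq(g^\nu)^{-1/2}.\]
A tableau is determined by the set of entries below row $a$, together with the relative orders of the entries within $\lambda^+$ and within $\lambda^-$. So, by \eqref{eq:split}, a given $\nu$ of size $j$ appears with probability at most
\[\Pi\,H_j\,\frac{g^\nu g^{\lambda^-/\nu}}{g^{\lambda^-}},\qquad
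H_j=\frac{\binom sj\binom{n-s}{k-j}}{\binom nk}=\frac{\binom kj\binom{n-k}{s-j}}{\binom ns}.\]
For each $j\leq k$, the numbers $g^\nu g^{\lambda^-/\nu}/g^{\lambda^-}$ add up to 1. By Cauchy--Schwarz,
\[|R^\lambda_\rho|\leq\Pi\sum_jH_j\Big(\sum_{|\nu|=j}\frac{g^{\lambda^-/\nu}}{g^{\lambda^-}}\Big)^{1/2}.\]
We have $\lambda_1^-/k\leq L^{-1/2}$, and there are at most $2^j$ shapes $\nu$. By Lemma \ref{lem:skew}, for $j\geq1$ the inner sum is at most $\big(4e^2(\sqrt{2/j}+L^{-1/2})\big)^j$. This is $O(\eta^{2j})$ provided that $4e^2L^{-1/2}<\eta^2$. Therefore
\begin{equation}\label{eq:hypergeometric}
e^{-A_\lambda/2}=2^{-d/2}|R^\lambda_\rho|=O\Big(\sum_j2^{-d/2}H_j\eta^j\Big).
\end{equation}

Take $j$ with $H_j\neq0$, so that $0\leq k-j\leq f$, and let $v=\max(j,\lceil\varepsilon k\rceil)$. Then $0\leq k-v\leq f$. We have
\[\binom vj\binom{n-k}{s-j}\leq\binom{n-k+v}s,\qquad\binom kj\Big/\binom vj\leq\Big(\frac{ek}v\Big)^j\leq\Big(\frac e\varepsilon\Big)^j,\]
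so $H_j\leq e^{-\psi(k-v)}(e/\varepsilon)^j$ by \eqref{eq:psi}. Now we use \eqref{eq:support}, together with $k-v\geq(1-\varepsilon)k-j-1$ and $\Delta\leq K$:
\[2^{-d/2}H_j\eta^j\leq e^{-\Delta(k-v)/2}\Big(\frac{e\eta}\varepsilon\Big)^j\leq2^{-j}e^{K/2}e^{-(1-\varepsilon)\Delta k/2}.\]
Substituting into \eqref{eq:hypergeometric}, we get $A_\lambda\geq(1-\varepsilon)\Delta k-O(1)$, which implies \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Every sequence of permutations has a subsequence along which $f/n$ converges. If the limit is 0, we apply Lemmas \ref{lem:fewupper} and \ref{lem:fewlower} to \eqref{eq:reduction}. Otherwise we apply Lemmas \ref{lem:manylower} and \ref{lem:manyupper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:transfer}]
Let $m$ be the least integer such that the cycles of length at most $m$ cover more than $n/\log^2n$ points. Then $E(\sigma)\geq1/m-o(1)$. On the other hand, $k-d(k)\leq k/m+n/\log^2n$ for all $k$, which gives $1-\delta\leq1/m+O(1/\log n)$. This proves the first assertion.

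For the second, $\psi(k)\geq k\log(n/f)$ for $k\leq f$ by \eqref{eq:psi}. So Lemma \ref{lem:gap} gives $\delta\geq(2-o(1))\log(n/f)/\log n$.
\end{proof}

\section{Branched coverings}
\label{sec:coverings}

It remains to prove Proposition \ref{prop:parity} and Corollary \ref{coro:higman}. Let $\brho=(\rho^1,\dots,\rho^t)$ be odd partitions of $n$, let $C_1,\dots,C_t\subset S_n$ be the corresponding conjugacy classes, and let
\[\genus=1-n+\frac12\sum_i(n-\ell(\rho^i)),\qquad\mathcal N(\brho)=\frac1{n!}\prod_i|C_i|.\]
By a \emph{tuple} we mean $(\sigma_1,\dots,\sigma_t)\in\prod_iC_i$ with $\sigma_1\cdots\sigma_t=1$. A possibly disconnected covering $\pi$ with these profiles corresponds to $n!/|\operatorname{Aut}\pi|$ tuples, and it is connected when they are transitive.

Each $\sigma_i$ has a unique lift $\ts_i$ of odd order. The product $\ts_1\cdots\ts_t=\pm1$ is the \emph{lifting invariant} of the tuple. Write $\omega(\rho)=\sum_l(\rho_l^2-1)/8$.

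\begin{theorem}[Serre \cite{serre}]\label{thm:serre}
The parity of the covering is equal to its lifting invariant multiplied by $(-1)^{\omega(\rho^1)+\dots+\omega(\rho^t)}$.
\end{theorem}

Let $T_0(\brho)$ be the number of tuples, and let $T_1(\brho)$ be $2^{\genus-1}$ times the sum of their parities. The first formula below is due to Frobenius. The second is a case of Gunningham's formula \cite{gunningham}, and we derive it in order to fix the normalization.

\begin{lemma}\label{lem:frobenius}
With $\chi$ running over the irreducible characters of $S_n$,
\[T_0=\mathcal N\sum_\chi\chi(1)^{2-t}\prod_i\chi(\rho^i),\qquad
T_1=\mathcal N\sum_\lambda2^{-\ell(\lambda)}(g^\lambda)^{2-t}\prod_iX^\lambda_{\rho^i}.\]
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:frobenius}]
Apply the Frobenius formula in $\tS_n$ to the equations $\ts_1\cdots\ts_t=1$ and $\ts_1\cdots\ts_t=-1$, and subtract. The sum of the lifting invariants is then $\mathcal N\sum_\zeta\zeta(1)^{2-t}\prod_i\zeta(\ts_i)$, where $\zeta$ runs over the spin characters.

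For the lift of odd order, the sign in \eqref{eq:schur} is $(-1)^{\omega(\rho)}$. This can be read from the basic spin representation, in which a cycle of length $r$ contributes the factor $\prod_{l=1}^{(r-1)/2}2\cos(2\pi l/r)=(-1)^{(r^2-1)/8}$ to the trace. These signs cancel the one in Theorem \ref{thm:serre}. The $2^\epsilon$ characters labeled by $\lambda$ together contribute the power
\[2^{n-\ell(\lambda)}\prod_i2^{-(n-\ell(\rho^i))/2}=2^{1-\genus-\ell(\lambda)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parity}]
Let $c=\sum_i(1-1/m_i)-2>0$. By \eqref{eq:ls}, the term of $\chi$ in Lemma \ref{lem:frobenius} is at most $\chi(1)^{-c/2}$ in absolute value for large $n$. The two linear characters contribute 1 each, and $\sum_\chi\chi(1)^{-c/2}\to2$ by \cite{liebeckshalev}.

Similarly, by Proposition \ref{prop:reduced} and Lemma \ref{lem:degree}, the term of $\lambda\neq(n)$ is at most $e^{-cW/2}$. There are $e^{O(\sqrt j)}$ shapes with $n-\lambda_1=j$. By \eqref{eq:Wlower} and dominated convergence, these terms add up to $o(1)$. Hence
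\begin{equation}\label{eq:disconnected}
T_0=(2+o(1))\mathcal N,\qquad T_1=(\tfrac12+o(1))\mathcal N .
\end{equation}

Let $T$ be either $T_0$ or $T_1$, and let $T^\circ$ be the same sum restricted to transitive tuples. Both $\genus-1$ and $h^0$ are additive over components. Separating the orbit of the point 1, we get
\[T(\brho)-T^\circ(\brho)=\sum_{k=1}^{n-1}\binom{n-1}{k-1}\sum_{\brho',\brho''}T^\circ(\brho')T(\brho''),\]
where the inner sum is over the ways of splitting each $\rho^i$ into partitions of $k$ and $n-k$. The data $\brho'$ and $\brho''$ satisfy the hypothesis of the proposition with the same $b$.

Let $M_i(k)$ be the number of subsets of size $k$ invariant under an element of $C_i$. The coloring argument of Lemma \ref{lem:coloring}, with two colors of probabilities $k/n$ and $1-k/n$, gives
\[M_i(k)\leq2^b\Big(\frac{n^n}{k^k(n-k)^{n-k}}\Big)^{1/m_i}=\binom nk^{1/m_i+o(1)},\]
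uniformly for $0<k<n$. Counting pairs formed by a permutation and an invariant subset, we find
\[\sum_{k=1}^{n-1}\binom nk\sum_{\brho',\brho''}\frac{\mathcal N(\brho')\mathcal N(\brho'')}{\mathcal N(\brho)}
=\sum_{k=1}^{n-1}\binom nk^{2-t}\prod_iM_i(k)\leq\sum_{k=1}^{n-1}\binom nk^{-c+o(1)}.\]
The right side is bounded by a sequence $\varepsilon_n\to0$ that does not depend on $\brho$.

By \eqref{eq:disconnected}, there is $D$ such that $|T|\leq D\mathcal N$ in all degrees. Choose $D'\geq2D$ such that $|T^\circ|\leq D'\mathcal N$ in the finitely many degrees with $D\varepsilon_n>\frac12$. If this inequality holds in all degrees below $n$, then
\[|T-T^\circ|\leq DD'\varepsilon_n\mathcal N\]
in degree $n$. By induction it holds in all degrees, and therefore $T^\circ=T+o(\mathcal N)$. Thus $T_0^\circ>0$ for large $n$, and the mean parity is
\[2^{1-\genus}\,T_1^\circ/T_0^\circ=(1+o(1))2^{-\genus-1}.\qedhere\]
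\end{proof}

For the corollary we use the following case of a theorem on random generation.

\begin{theorem}[Liebeck--Shalev {\cite[Theorem 1.9]{liebeckshalev}}]\label{thm:generation}
Fix $m_1,\dots,m_t\geq2$ with $\sum_i(1-1/m_i)>2$. Let $C_i\subset A_n$ be the class of $S_n$ of cycle type $(m_i^{a_i},1^{f_i})$, where the $f_i$ are bounded. Then for large $n$ the equation $\sigma_1\cdots\sigma_t=1$ has solutions with $\sigma_i\in C_i$, and the proportion of them that generate $A_n$ tends to 1.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{coro:higman}]
For $n\geq5$ the group $\tA_n$ is perfect, so it has no subgroup of index 2. In particular, arbitrary lifts of generators of $A_n$ generate $\tA_n$.

Consider first a cocompact group of genus 0,
\[\Gamma=\langle x_1,\dots,x_t\mid x_1^{m_1}=\dots=x_t^{m_t}=x_1\cdots x_t=1\rangle .\]
Take the classes of Theorem \ref{thm:generation} with $4\mid a_i$ and $f_i<4m_i$. If $m_i$ is odd, the lift of odd order satisfies $\ts_i^{m_i}=1$. If $m_i$ is even, both lifts do, because $\sigma_i^{m_i/2}$ consists of a multiple of four transpositions and hence lifts to involutions.

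If some $m_i$ is even, we take any generating solution and choose the sign of $\ts_i$ so that $\ts_1\cdots\ts_t=1$. If all $m_i$ are odd, then \eqref{eq:disconnected} and Theorem \ref{thm:serre} show that a proportion $\frac12+o(1)$ of the solutions have lifting invariant $+1$, because $\genus\to\infty$. By Theorem \ref{thm:generation}, one of these generates $A_n$. In both cases, $x_i\mapsto\ts_i$ maps $\Gamma$ onto $\tA_n$.

A cocompact group of genus at least 2 maps onto a free group of rank 2, and hence onto $\tA_n$. One of genus 1 maps onto $\langle u,v\mid[u,v]^m=1\rangle$ for some $m\geq2$. The latter has index 2 in the group of genus 0 with periods $2,2,2,2m$, and a surjection from that group onto $\tA_n$ remains surjective on this subgroup. Finally, a non-elementary group that is not cocompact maps onto a cocompact one, obtained by imposing a large finite order on its parabolic and boundary generators.
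\end{proof}

\begin{thebibliography}{99}

\bibitem{blst}
R.~Bezrukavnikov, M.~W. Liebeck, A.~Shalev, and P.~H. Tiep, \emph{Character bounds for finite groups of Lie type}, Acta Math. \textbf{221} (2018), 1--57.

\bibitem{eop}
A.~Eskin, A.~Okounkov, and R.~Pandharipande, \emph{The theta characteristic of a branched covering}, Adv. Math. \textbf{217} (2008), 873--888.

\bibitem{everitt}
B.~Everitt, \emph{Alternating quotients of Fuchsian groups}, J. Algebra \textbf{223} (2000), 457--476.

\bibitem{fominlulov}
S.~Fomin and N.~Lulov, \emph{On the number of rim hook tableaux}, Zap. Nauchn. Sem. POMI \textbf{223} (1995), 219--226.

\bibitem{fried}
M.~D. Fried, \emph{Alternating groups and moduli space lifting invariants}, Israel J. Math. \textbf{179} (2010), 57--125.

\bibitem{gunningham}
S.~Gunningham, \emph{Spin Hurwitz numbers and topological quantum field theory}, Geom. Topol. \textbf{20} (2016), 1859--1907.

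\bibitem{glt}
R.~M. Guralnick, M.~Larsen, and P.~H. Tiep, \emph{Character levels and character bounds}, Forum Math. Pi \textbf{8} (2020), e2.

\bibitem{hoffmanhumphreys}
P.~N. Hoffman and J.~F. Humphreys, \emph{Projective representations of the symmetric groups}, Oxford University Press, 1992.

\bibitem{ivanov}
V.~N. Ivanov, \emph{The dimension of skew shifted Young diagrams, and projective characters of the infinite symmetric group}, J. Math. Sci. \textbf{96} (1999), 3517--3530.

\bibitem{konvalinka}
M.~Konvalinka, \emph{Hook, line and sinker: a bijective proof of the skew shifted hook-length formula}, arXiv:1809.02389.

\bibitem{larsenshalev}
M.~Larsen and A.~Shalev, \emph{Characters of symmetric groups: sharp bounds and applications}, Invent. Math. \textbf{174} (2008), 645--687.

\bibitem{larsentiep}
M.~Larsen and P.~H. Tiep, \emph{Uniform character bounds for finite classical groups}, arXiv:2403.09046.

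\bibitem{liebeckshalev}
M.~W. Liebeck and A.~Shalev, \emph{Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks}, J. Algebra \textbf{276} (2004), 552--601.

\bibitem{macdonald}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

\bibitem{matsumotosniady}
S.~Matsumoto and P.~\'Sniady, \emph{Random strict partitions and random shifted tableaux}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~10.

\bibitem{msp}
T.~W. M\"uller and J.-C. Schlage-Puchta, \emph{Character theory of symmetric groups, subgroup growth of Fuchsian groups, and random walks}, Adv. Math. \textbf{213} (2007), 919--982.

\bibitem{ottt}
S.~Olesker-Taylor, L.~Teyssier, and P.~Th\'evenin, \emph{Sharp character bounds and cutoff for symmetric groups}, arXiv:2503.12735.

\bibitem{pt}
M.~A. Pellegrini and M.~C. Tamburini, \emph{Hurwitz generation of the universal covering of $\mathrm{Alt}(n)$}, arXiv:1001.5125.

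\bibitem{roichman}
Y.~Roichman, \emph{Upper bound on the characters of the symmetric groups}, Invent. Math. \textbf{125} (1996), 451--485.

\bibitem{schur}
I.~Schur, \emph{\"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. \textbf{139} (1911), 155--250.

\bibitem{serre}
J.-P. Serre, \emph{Rev\^etements \`a ramification impaire et th\^eta-caract\'eristiques}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 547--552.

\bibitem{stembridge}
J.~R. Stembridge, \emph{Shifted tableaux and the projective representations of symmetric groups}, Adv. Math. \textbf{74} (1989), 87--134.

\bibitem{tiep}
P.~H. Tiep, \emph{Representations of finite groups and applications}, Proceedings of the International Congress of Mathematicians (Rio de Janeiro, 2018), Vol.~II, 223--248.

\end{thebibliography}

\end{document}
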